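# A short proof of the computational and statistical thresholds in the multi-layer stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Zhang and Zhu studied a block model with $n$ vertices, $T$ layers of unknown sign and edge density $\rho$. They showed that the statistical threshold is governed by $nT\rho$ and, under a low-degree conjecture, that the computational threshold is governed by $n\rho\sqrt T$. We give a short proof of the whole theorem, including the algorithmic part that they quote from earlier work. One moment inequality gives both detection lower bounds, and one maximal inequality gives both upper bounds. Beyond elementary probability, we use without proof only the polynomial-time solvability of semidefinite programs. Both computational bounds come out stronger than the originals.

## 1. The theorem

Let $n\ge4$ and $T$ be even, and let $0<\rho\le\frac12$. Let $\mathcal B_m$ be the set of vectors in $\{\pm1\}^m$ with sum zero. A *slot* is a triple $(i,j,t)$ with $1\le i<j\le n$ and $t\in[T]$. There are $N=\binom n2T$ slots. We observe one bit $A_{ijt}=A_{jit}$ per slot.

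- Under the null law $Q$, the bits are independent Bernoulli$(\rho)$.
- Under the planted law $P$, draw $x\in\mathcal B_n$ and $y\in\mathcal B_T$ uniformly and independently. Given $(x,y)$, the bits are independent with means $\rho(1+\frac12x_ix_jy_t)$.

Write $P_y$ for the planted law of $A$ given $y$. This is the model of [LZZ], with $x_i=(-1)^{\sigma(i)}$ and $y_t=(-1)^{\tau(t)}$. As there, we let $n\to\infty$ with

$$T\to\infty,\qquad \rho\to0,\qquad n^2\rho\to\infty.\tag{R}$$

The loss of $u\in\mathcal B_n$ is
$$\ell(u,x)=\frac1{2n}\min_{\pm}\|u\pm x\|_1,\qquad\text{so that}\qquad|\langle u,x\rangle|=n\bigl(1-2\ell(u,x)\bigr).$$
An estimator $\hat x(A)\in\mathcal B_n$ *recovers* if $\ell(\hat x,x)\to0$ in probability, or equivalently in mean. A test *detects* if its error probabilities under $P$ and $Q$ tend to zero. Algorithms may be randomized. Put
$$\mathrm{Adv}_D=\sup\{\mathbb E_Pf:\ \deg f\le D,\ \mathbb E_Qf=0,\ \mathbb E_Qf^2=1\}.$$
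The hardness assumption of [LZZ, Conjecture 3.2] is the following.

> **(LD)** In this model, under (R), if $\mathrm{Adv}_D=O(1)$ for $D=(\log n)^{1.01}$, then no polynomial-time test detects.

The general low-degree conjecture has been disproved by Mao [M]. Hypothesis (LD) concerns only this model, and only the last sentence of the theorem uses it.

**Theorem.** *Assume (R), and put $\mu=nT\rho$ and $\lambda=n\rho\sqrt T$.*

**(a)** *If $\mu\to\infty$, the maximum-likelihood estimator of [LZZ] recovers, and detection is possible.*

**(b)** *Every estimator has $\mathbb E\,\ell(\hat x,x)\ge e^{-6\mu}/16$. If $\mu<1$, then $\chi^2(P\|Q)$ and every $\chi^2(P_y\|Q)$ are at most $\mu/(1-\mu)$. In particular, recovery and detection are impossible if $\mu\to0$.*

**(c)** *Some polynomial-time estimator has $\mathbb E\,\ell(\hat x,x)=O(\lambda^{-1}+T^{-1/2})$. If $\lambda\to\infty$, recovery and detection are possible in polynomial time.*

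**(d)** *If $D\ge1$ and $4D\lambda^2\le1$, then $\mathrm{Adv}_D^2\le8\lambda^2$. Under (LD), neither detection nor recovery is possible in polynomial time if $\lambda\le\frac12(\log n)^{-0.505}$ for all large $n$.*

For $T=n^a$ and $\rho=n^{-b}$, with $a>0$ and $0<b<2$, condition (R) holds and
$$\mu=n^{1+a-b},\qquad\lambda=n^{1+a/2-b}.$$
This gives the main result, Theorem 2.2, of [LZZ]. Parts (a)–(d) also contain its detailed forms, Theorems 4.2, 4.1, 3.1 and 3.3 respectively. Numbering and comparisons refer to the arXiv version.

## 2. Previous work and what is new

Lei, Zhang and Zhu [LZZ] proved (a), impossibility when $\mu\to0$, and conditional hardness when $\lambda\le\frac12(\log n)^{-1.4}$. They quote polynomial-time recovery for $\lambda\ge C\sqrt{\log n}$ from earlier work. The algorithm is the bias-adjusted spectral method of Lei and Lin [LL], whose analysis develops tail bounds for matrix-valued quadratic forms. I know of no other proof of the whole theorem.

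Two later papers treat neighbouring models.

- Välimaa and Leskelä [VL] remove the logarithm from the algorithmic bound for tensor block models with independent entries. They use trimming and a new concentration inequality for sparse Gram matrices. For an $n\times n\times T$ array, their theorem also assumes $\mu\gg\log n$ and $n\rho\ll(nT)^{-\varepsilon}$.
- Kunisky [K] proves general low-degree bounds for hypergraph-type block models with independent labels. For order three they show the same $D^{-1/2}$ trade-off as (d).

The contribution of this paper is a simpler proof of each step.

| Step | In [LZZ] | Here |
|---|---|---|
| Low-degree bound | Exact Fourier coefficients and enumeration of multisets by parity pattern | Inequality (2) |
| $\chi^2$ bound | A separate hypergeometric sum, split into ranges and estimated by tail bounds and Stirling's formula | One line from (2) |
| Maximum likelihood | A twenty-term comparison of edge counts and a stratified union bound | One application of Lemma 2 |
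| Efficient recovery | Quoted; rests on matrix concentration | Lemma 2 again, with Grothendieck's inequality, both proved below |
| Recovery gives detection | Two extra layers and repeated reshuffling | Immediate from the estimate used for maximum likelihood |

The statement also improves. The exponent $1.4$ becomes $0.505$, and the algorithm needs only $\lambda\to\infty$ throughout (R). The condition $\mu\to\infty$ is shown to be necessary as well as sufficient for recovery.

The individual tools are known. Bounding low-degree norms by overlap moments is standard [KWB, BBKMW], and the pairing trick in Section 3 is folklore. Lemma 2 is Nemirovski's inequality [DGVW]. The matrix $M$ in Section 5 is that of [LL]. The use of Grothendieck's inequality for sparse block models is due to Guédon and Vershynin [GV]. Decoupling by a random subset and the truncation proof of Grothendieck's inequality can be found in [V].

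## 3. Lower bounds

### 3.1 One inequality for both thresholds

Let $z$ be uniform on $\mathcal B_m$, and fix $z'\in\{\pm1\}^m$. The odd moments of $\langle z,z'\rangle$ vanish by symmetry, and

$$\mathbb E\langle z,z'\rangle^{2k}\le(4m)^k\,k!.\tag{1}$$

To see this, generate $z$ by pairing the coordinates uniformly at random and giving each pair the signs $(+,-)$ or $(-,+)$ by a fair coin. Given the pairing, $\langle z,z'\rangle$ is a sum of $m/2$ independent signs with coefficients in $\{0,2\}$. Replacing the signs by standard Gaussians can only increase each term in the expansion of the $2k$-th moment. So that moment is at most $(2m)^k(2k-1)!!\le(4m)^kk!$.

**Lemma 1.** *In the planted model, allow $y$ to have any law on $\mathcal B_T$, independent of $x$. Let $y'$ be an independent copy of $y$. Then*

$$\mathrm{Adv}_D^2\le\sum_{1\le d\le D}(n\rho)^d\;\mathbb E\langle y,y'\rangle^d.\tag{2}$$

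*Proof.* For sets $\alpha$ of slots, the functions
$$\phi_\alpha=\prod_{e\in\alpha}\frac{A_e-\rho}{\sqrt{\rho(1-\rho)}}$$
form an orthonormal basis of $L^2(Q)$. Those with $1\le|\alpha|\le D$ span the mean-zero polynomials of degree at most $D$.

For every $e=(i,j,t)\in[n]^2\times[T]$, put $s_e=x_ix_jy_t$. Put $\theta=\frac{\rho}{4(1-\rho)}\le\frac\rho2$. Conditional independence gives $\mathbb E_P\phi_\alpha=\theta^{|\alpha|/2}\,\mathbb E\prod_{e\in\alpha}s_e$. Hence
$$\mathrm{Adv}_D^2=\sum_{1\le|\alpha|\le D}(\mathbb E_P\phi_\alpha)^2=\sum_{1\le d\le D}\theta^d\sum_{|\alpha|=d}\Bigl(\mathbb E\prod_{e\in\alpha}s_e\Bigr)^2 .$$

A set of $d$ slots can be listed as a sequence in $([n]^2\times[T])^d$ in $2^dd!$ ways, by ordering the slots and orienting each vertex pair. The summands are squares, so we may add in all remaining sequences. With $(x',y')$ an independent copy of $(x,y)$, this gives
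$$\sum_{|\alpha|=d}\Bigl(\mathbb E\prod_{e\in\alpha}s_e\Bigr)^2
\le\frac1{2^dd!}\sum_{e_1,\dots,e_d}\bigl(\mathbb E\,s_{e_1}\cdots s_{e_d}\bigr)^2
=\frac{\mathbb E\langle x,x'\rangle^{2d}\;\mathbb E\langle y,y'\rangle^d}{2^dd!}.$$
In particular $\mathbb E\langle y,y'\rangle^d\ge0$. By (1), the right side is at most $(2n)^d\,\mathbb E\langle y,y'\rangle^d$. Finally, $2n\theta\le n\rho$. ∎

**The statistical bound.** By Parseval's identity, $\mathrm{Adv}_N^2$ is the $\chi^2$-divergence from $Q$. Insert $|\langle y,y'\rangle|\le T$ in (2), with $y$ either uniform or fixed. For $\mu<1$ we get

$$\chi^2(P\|Q),\ \ \chi^2(P_y\|Q)\ \le\ \sum_{d\ge1}\mu^d=\frac{\mu}{1-\mu}.\tag{3}$$

**The low-degree bound.** For uniform $y$, insert (1) in (2) instead. If $4D\lambda^2\le1$, then

$$\mathrm{Adv}_D^2\le\sum_{1\le k\le D/2}k!\,(4\lambda^2)^k\le8\lambda^2,\tag{4}$$

because the ratio of the $k$-th term to the preceding one is $4k\lambda^2\le\frac12$.

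### 3.2 Isolated vertices prevent recovery

Fix distinct vertices $i,j,k$. Let $\mathcal E$ be the event that $x_i\ne x_j$ and that $i$ and $j$ are isolated in every layer. Then
$$P(\mathcal E)\ge\tfrac12\bigl(1-\tfrac32\rho\bigr)^{2nT}\ge\tfrac12e^{-6\mu}.$$
Exchanging the names of $i$ and $j$ preserves $\mathcal E$ and the joint law of $(x,A)$. On $\mathcal E$, it leaves $A$ unchanged and reverses the sign of $x_ix_k$. So every estimator satisfies
$$P(\hat x_i\hat x_k\ne x_ix_k)\ge\tfrac12P(\mathcal E).$$
With $\ell=\ell(\hat x,x)$, the number of ordered pairs $(i,k)$ with $\hat x_i\hat x_k\neq x_ix_k$ is $2n^2\ell(1-\ell)\le2n^2\ell$. Summing over $i\ne k$ gives

$$\mathbb E\,\ell(\hat x,x)\ge\frac{n(n-1)}{2n^2}\cdot\frac{e^{-6\mu}}4\ge\frac{e^{-6\mu}}{16}.\tag{5}$$

## 4. The statistical upper bound

**Lemma 2.** *If $Z_1,\dots,Z_m$ are independent bounded random vectors in $\mathbb R^K$, then*
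$$\mathbb E\Bigl\|\sum_c(Z_c-\mathbb EZ_c)\Bigr\|_\infty\le\Bigl(8\log(2K)\sum_c\mathbb E\|Z_c\|_\infty^2\Bigr)^{1/2}.$$

*Proof.* Take independent copies $Z_c'$ and independent fair signs $\varepsilon_c$. By Jensen's inequality and symmetry, the left side is at most
$$\mathbb E\Bigl\|\sum_c\varepsilon_c(Z_c-Z_c')\Bigr\|_\infty\le2\,\mathbb E\Bigl\|\sum_c\varepsilon_cZ_c\Bigr\|_\infty .$$
Condition on the $Z_c$ and put $v=\sum_c\|Z_c\|_\infty^2$. Sum exponential moments over the $2K$ signed coordinates, using $\cosh a\le e^{a^2/2}$. For every $\eta>0$,
$$\exp\Bigl(\eta\,\mathbb E_\varepsilon\Bigl\|\sum_c\varepsilon_cZ_c\Bigr\|_\infty\Bigr)\le2Ke^{\eta^2v/2}.$$
Optimizing $\eta$ bounds the conditional expectation by $\sqrt{2v\log(2K)}$. Now use $\mathbb E\sqrt v\le\sqrt{\mathbb Ev}$. ∎

For $u\in\mathcal B_n$ and $w\in\mathcal B_T$, define
$$F(u,w)=\frac1{\rho N}\sum_{i<j,\;t}A_{ijt}\,u_iu_jw_t .$$
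Let $|A|$ be the total number of edges. The estimator of [LZZ] maximizes the number of edges in slots with $u_iu_jw_t=1$. That number is $(|A|+\rho NF)/2$, so their estimator maximizes $F$.

**Proposition 3.** *Assume (R) and $\mu\to\infty$.*

1. *If $(\hat x,\hat y)$ maximizes $F$, then $\hat x$ recovers.*
2. *Any estimator that recovers yields a test that detects, with polynomial extra time.*

*Proof.* Work under $Q$, or under $P$ given $(x,y)$. In both cases $\mathbb E|A|=\rho N$, since $\sum_ty_t=0$. Apply Lemma 2 with one summand per slot and one coordinate per pair $(u,w)$, so that $K\le2^{n+T}$. This gives
$$\mathbb E\max_{u,w}|F-\mathbb EF|=O\Bigl(\sqrt{\frac{n+T}{\rho N}}\Bigr)=O\Bigl(\sqrt{\frac1\mu+\frac1{n^2\rho}}\Bigr)\to0.$$
Since $\sum_tw_t=0$, the mean of $F(u,w)$ is $0$ under $Q$. Under $P$ given $(x,y)$, it is
$$\frac12\cdot\frac{\langle u,x\rangle^2-n}{n(n-1)}\cdot\frac{\langle w,y\rangle}T.$$
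Hence, with errors tending to zero in probability uniformly in $(u,w)$,

$$F(u,w)=\begin{cases}\dfrac12\bigl(1-2\ell(u,x)\bigr)^2\,\dfrac{\langle w,y\rangle}T+o(1)&\text{under }P,\\[2mm] o(1)&\text{under }Q.\end{cases}\tag{6}$$

For part 1, we have $F(\hat x,\hat y)\ge F(x,y)=\frac12+o(1)$. By (6), this forces $\ell(\hat x,x)\to0$ in probability.

For part 2, let $\hat x$ be any estimator that recovers. By (6), $\max_wF(\hat x,w)$ tends in probability to $\frac12$ under $P$ and to $0$ under $Q$. Since (6) is uniform, the dependence of $\hat x$ on $A$ is harmless. Reject $Q$ when this maximum exceeds $\frac14$. As $F$ is linear in $w$, the maximum is found by sorting its $T$ coefficients. ∎

The test need not know $\rho$. By Chebyshev's inequality, $|A|/(\rho N)\to1$ under both laws, so $|A|$ can replace $\rho N$.

## 5. The polynomial-time algorithm

For $i\ne j$, let
$$M_{ij}=\sum_{t}\sum_{k\notin\{i,j\}}A_{ikt}A_{jkt},$$
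and put $M_{ii}=0$. Let
$$\mathcal X=\{X\succeq0:\ X_{ii}=1\text{ for all }i,\ \ X\mathbf 1=0\}.$$
Note that $xx^{\mathsf T}\in\mathcal X$. Write $J=\mathbf 1\mathbf 1^{\mathsf T}$.

> **Algorithm.** Find $\hat X\in\mathcal X$ maximizing $\langle M,X\rangle$ to within additive error $1$. Choose a uniformly random row of $\hat X$. Let $\hat x$ be $+1$ on its $n/2$ largest entries and $-1$ elsewhere.

The ellipsoid method solves a rational semidefinite program to additive error $1$, returning a feasible matrix, in time polynomial in the input size and $\log(R/r)$ [GLS]. It requires a known rational point about which the feasible set lies between Frobenius balls of radii $r$ and $R$, within the affine space of the equality constraints. Here the point $(nI-J)/(n-1)$ works with $r=1$ and $R=2n$. So the algorithm runs in polynomial time.

We measure noise in the norm
$$\|H\|=\max_{u,v\in\{\pm1\}^n}|u^{\mathsf T}Hv|.$$
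This is a maximum over $4^n$ coordinates, so Lemma 2 applies to it with $\log(2K)\le2n$.

**Lemma 4 (Grothendieck).** *For every real $n\times n$ matrix $H$ and every $X\in\mathcal X$, we have $|\langle H,X\rangle|\le8\|H\|$.*

*Proof.* Let $\Gamma<\infty$ be the supremum of $|\sum H_{ij}\langle a_i,b_j\rangle|$ over vectors of norm at most $1$ in real Hilbert spaces. Since $X$ is a Gram matrix of unit vectors, it suffices to bound $\Gamma$.

Any such vectors can be realized in $L^2$ as centred jointly Gaussian variables with the same inner products. Let $\bar a$ denote $a$ clipped to $[-2,2]$. Since $|a-\bar a|\le a^2/8$ and $\mathbb Ea^4\le3$, we have $\|a-\bar a\|_{L^2}\le\frac14$. Write
$$a_ib_j=\bar a_i\bar b_j+(a_i-\bar a_i)b_j+\bar a_i(b_j-\bar b_j).$$
Multiply by $H_{ij}$, sum and take expectations. The first term contributes at most $4\|H\|$ in absolute value, by bilinearity. Each of the others contributes at most $\Gamma/4$. So $\Gamma\le4\|H\|+\Gamma/2$. ∎

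**Proposition 5.** *The algorithm satisfies $\mathbb E\,\ell(\hat x,x)=O(\lambda^{-1}+T^{-1/2})$.*

*Proof.* Condition on $(x,y)$. We may assume $\lambda\ge1$.

*Signal.* Since $\sum_ty_t=0$, for $i\ne j$ we have
$$\mathbb EM_{ij}=\rho^2\sum_t\sum_{k\notin\{i,j\}}\bigl(1+\tfrac12x_ix_ky_t\bigr)\bigl(1+\tfrac12x_jx_ky_t\bigr)=\beta(4+x_ix_j),$$
where $\beta=(n-2)T\rho^2/4$. Thus $\langle\mathbb EM,X\rangle=\beta(x^{\mathsf T}Xx-5n)$ for $X\in\mathcal X$. Near-optimality of $\hat X$ and Lemma 4 give

$$\beta\bigl(n^2-x^{\mathsf T}\hat Xx\bigr)\le1+\langle M-\mathbb EM,\ \hat X-xx^{\mathsf T}\rangle\le1+9\|M-\mathbb EM\|.\tag{7}$$

*Noise.* Fix $S\subseteq[n]$. For $k\notin S$ and $t\in[T]$, let $W^{kt}$ have entries $A_{ikt}A_{jkt}$ for distinct $i,j\in S$, and zeros elsewhere. Put $M^S=\sum_{k\notin S,\,t}W^{kt}$. The matrices $W^{kt}$ use disjoint sets of slots, so they are independent.

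Let $g$ be the number of neighbours that $k$ has in $S$ in layer $t$. Then $\|W^{kt}\|=g(g-1)$. The variable $g$ is a sum of independent bits, with mean at most $h=\frac32n\rho$. Its falling factorials therefore satisfy $\mathbb E(g)_p\le h^p$, and
$$\mathbb E\|W^{kt}\|^2=\mathbb E\bigl[(g)_4+4(g)_3+2(g)_2\bigr]\le h^2(h+2)^2 .$$
There are at most $nT$ summands, so Lemma 2 gives
$$\mathbb E\|M^S-\mathbb EM^S\|\le4n\sqrt T\,h(h+2).$$

For distinct $i,j,k$, a uniformly random $S$ contains $i$ and $j$ but not $k$ with probability $\frac18$. Hence $M$ is the average of $8M^S$ over all $S$. By the triangle inequality,

$$\mathbb E\|M-\mathbb EM\|\le32\,n\sqrt T\,h(h+2)=O\bigl(n\lambda+n\lambda^2T^{-1/2}\bigr).\tag{8}$$

*Rounding.* Suppose row $i$ is chosen, and call it $z$. Its entries lie in $[-1,1]$, so $\|u-z\|_1=n-\langle u,z\rangle$ for every sign vector $u$. Thus $\hat x$ is a nearest point of $\mathcal B_n$ to $z$ in the $1$-norm. Since $x_ix\in\mathcal B_n$,
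$$2n\,\ell(\hat x,x)\le\|\hat x-x_ix\|_1\le2\|z-x_ix\|_1=2\sum_j\bigl(1-x_ix_j\hat X_{ij}\bigr).$$
Averaging over the row gives

$$\mathbb E\bigl[\ell(\hat x,x)\mid\hat X\bigr]\le1-\frac{x^{\mathsf T}\hat Xx}{n^2}.\tag{9}$$

Combine (7), (8) and (9), using $\beta n^2\ge n\lambda^2/8$. ∎

## 6. Proof of the theorem

**(a)** This is Proposition 3.

**(b)** The two bounds are (5) and (3). If $\mu\to0$, the first rules out recovery. The second rules out detection, because total variation distance is at most $\frac12\sqrt{\chi^2}$.

**(c)** Proposition 5 gives the estimator, which recovers when $\lambda\to\infty$. In that case $\mu=\lambda\sqrt T\to\infty$, so Proposition 3(2) turns it into a polynomial-time test.

**(d)** The bound on $\mathrm{Adv}_D$ is (4). If $\lambda\le\frac12(\log n)^{-0.505}$, it applies with $D=(\log n)^{1.01}$, so (LD) rules out polynomial-time detection. Suppose a polynomial-time estimator recovered. Then $\mu\to\infty$ by (5), and Proposition 3(2) would give a polynomial-time test, a contradiction. ∎

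## 7. Two complements

Neither is needed for the theorem.

**The algorithm can be made deterministic.** Put $\Delta(X,Y)=n^{-2}\sum_{i,j}|X_{ij}-Y_{ij}|$. Round all $n$ rows, and output the resulting vector $u$ that minimizes $\Delta(\hat X,uu^{\mathsf T})$.

The right side of (9) equals $\delta=\Delta(\hat X,xx^{\mathsf T})$, so some row has loss at most $\delta$. A vector $u$ of loss $\ell$ satisfies $\Delta(uu^{\mathsf T},xx^{\mathsf T})=4\ell(1-\ell)\in[2\ell,4\ell]$. By the triangle inequality, the minimum is at most $5\delta$, and the output has loss at most $3\delta$.

**Efficient recovery for $\lambda\to\infty$ holds even without (R).** Proposition 5 does not use (R). If $n\rho\le T$, then $T\ge\lambda^{2/3}$, so that proposition suffices.

If $n\rho>T$, then $n\rho\ge\lambda^{2/3}$, and one layer is enough. Let $G$ be the adjacency matrix of layer $1$. Lemma 2 gives $\mathbb E\|G-\mathbb EG\|=O(\sqrt{n^3\rho})$. Lemma 4 gives, uniformly on $\mathcal X$,
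$$|\langle G,X\rangle|=\tfrac\rho2\,x^{\mathsf T}Xx+O\bigl(n\rho+\|G-\mathbb EG\|\bigr).$$
Maximize the left side by solving two semidefinite programs, and round as before. By (9), the expected loss is $O((n\rho)^{-1/2})$.
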